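\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Nonlinear stability of relative equilibria for the 2-body problem on spheres of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lyapunov stability of the relative equilibria (RE) of the gravitational 2-body problem on $S^n$, $n\geq2$. Perturbations may change the momentum and may leave the subsphere that contains the motion. Counting the mass ratio, the RE form a 3-parameter family. We decide their stability outside a set of dimension at most one.

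An open set of RE on $S^3$ are extrema of the reduced energy, and so are stable. For the other elliptic RE we find the Arnold determinant in closed form. The $1{:}2$ resonance is always unstable, and the $1{:}3$ resonance is governed by an explicit inequality. On $S^2$ only finitely many RE remain undecided, all mass ratios taken together, and for each mass ratio all but finitely many elliptic RE are stable. We also show that instability does occur at a $1{:}4$ resonance.
\end{abstract}

\section*{Introduction}

Two bodies on a sphere, attracting each other through the cotangent potential, form a nonintegrable system. Its simplest solutions are the relative equilibria (RE), the motions along orbits of 1-parameter groups of rotations.

Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM} classified the RE on $S^2$ and determined their linear stability. They found that the reduced Hamiltonian is indefinite at all of them, so that nonlinear stability is a question for KAM theory. They gave numerical evidence that the acute RE are stable for an open dense set of parameters, under perturbations that keep the size of the momentum fixed. They left open the resonant and degenerate cases, the other families on $S^2$, and the spatial problem.

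Andrade, Vidal and Sierpe \cite{AVS} addressed the questions on $S^2$, applying normal forms to the reduced system with two degrees of freedom. Arathoon classified the RE on $S^3$ and found their linear stability \cite{Ar1}. He also treated hyperbolic 3-space \cite{Ar2}, which we do not consider.

The contributions of this paper are the nonlinear theory on $S^n$ for $n\geq3$, stability under arbitrary perturbations, a closed formula for the Arnold determinant on the whole family, and a finiteness theorem for the exceptional RE on $S^2$. Our conclusions about particular RE on $S^2$, when restricted to a fixed momentum level, can be expected to overlap with \cite{AVS}. We have not compared them case by case and claim no priority for them.

\subsection*{Stability and reduced stability}

\begin{definition}
A RE on $S^n$ is \emph{stable} if its image in the quotient of the whole phase space by $O(n+1)$ is a Lyapunov stable equilibrium. Otherwise it is \emph{unstable}.
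\end{definition}

A RE on $S^2$ is also a RE on every $S^n$. Our stability statements hold for all $n$ at once. Our instabilities already occur in the smallest sphere containing the RE, with the Casimir functions fixed.

\subsection*{Method}

We use the kinetic energies of the two bodies as coordinates. These are not canonical, but they make the equations rational and short enough for Lindstedt's method to be carried out by hand. Where the Arnold determinant vanishes we do not compute the next Birkhoff invariant. We show instead that it has a pole at the $1{:}3$ resonance, and use an irreducibility argument to conclude that it has few zeros. The use of a small divisor to show that a coefficient is not identically zero goes back to Poincar\'e.

The result falls short of a complete classification. We bound the size of the exceptional set, but do not list its elements.

\subsection*{Outline of the paper}

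Section 1 contains the reduction. Section 2 states the results and gives the linear analysis. Section 3 contains the nonlinear analysis and ends with some open problems.

\section{Reduction for the sphere $S^n$}

Let $R_1,R_2\in S^n\subset\R^{n+1}$ be the positions of the masses $\mu_1,\mu_2$, and let $q\in(0,\pi)$ be their distance. The potential is $-k\cot q$ with $k>0$. Write $c=\cos q$, $s=\sin q$ and $k_j=k/\mu_j$. The vectors $e_1=(cR_1-R_2)/s$ and $e_2=(cR_2-R_1)/s$ are the outward unit tangents to the arc joining the bodies. Put
\[
\dot R_j=v_je_j+w_j,\qquad w_j\perp R_1,R_2,\qquad A_j=|w_j|^2,\qquad B=w_1\cdot w_2 .
\]
When $w_1,w_2\ne0$, let $\chi\in[0,\pi]$ be the angle between $w_1$ and $-w_2$.

\begin{proposition}
The functions $(q,v_1,v_2,A_1,A_2,B)$ separate the orbits of $O(n+1)$ and satisfy
\begin{equation}\label{red}
\begin{aligned}
\dot q&=v_1+v_2,& s^2\dot v_j&=s(cA_j-B)-k_j,\\
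s\dot A_j&=-2v_j(cA_j-B),\qquad& \tfrac{d}{dt}(sB)&=v_1A_2+v_2A_1 .
\end{aligned}
\end{equation}
This system has the first integrals
\begin{gather*}
H=\tfrac12\sum\mu_j(v_j^2+A_j)-k\cot q,\\
C_1=\sum\mu_j^2(v_j^2+A_j)+2\mu_1\mu_2(cB-v_1v_2),\qquad C_2=s^2(A_1A_2-B^2).
\end{gather*}
\end{proposition}

\begin{proof}
The six functions determine the Gram matrix of $R_1,R_2,\dot R_1,\dot R_2$. The equations of motion are $\ddot R_j=-|\dot R_j|^2R_j-k_js^{-2}e_j$. The component of $\dot e_1$ orthogonal to $R_1,R_2$ is $(cw_1-w_2)/s$, and that of $\dot w_1$ is $-v_1$ times this vector. The same holds with the indices exchanged. Differentiating $c=R_1\cdot R_2$, $v_j=\dot R_j\cdot e_j$, $A_j$ and $B$ gives \eqref{red}. The integrals are checked by differentiation.
\end{proof}

Every motion lies in a great $S^3$, so it suffices to take $n=3$. The motions that lie in a great $S^2$ are those with $C_2=0$, and we call them \emph{planar}.

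Where $w_1,w_2\neq0$ the group $SO(4)$ acts freely. The quotient is then a 6-dimensional Poisson manifold, with coordinates $q,v_j,A_j$ and the signed angle $\chi$. The two $so(3)$ components of the momentum have squared norms proportional to
\begin{equation}\label{Cpm}
C_\pm=C_1\pm2\mu_1\mu_2\sqrt{C_2}=(\mu_1v_1-\mu_2v_2)^2+\mu_1^2A_1+\mu_2^2A_2-2\mu_1\mu_2\sqrt{A_1A_2}\cos(q\pm\chi).
\end{equation}
Where $C_->0$ the symplectic leaves have dimension 4, and are locally the level sets of these norms; see \cite{Ar1}.

\section{Relative equilibria for the 2-body problem on $S^n$}

\subsection{Classification of relative equilibria}

The classification is known \cite{BGMM,Ar1}, and we only need convenient parameters. At an equilibrium of \eqref{red} we have $(v_j^2+A_j)^{\cdot}=-2k_jv_j/s^2=0$. Hence $v_j=0$ and $k_j=s(cA_j-B)$. In particular the speeds $V_j=\sqrt{A_j}$ are positive. Define
\[
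N=\frac{V_1^2+V_2^2+2V_1V_2\cos q\cos\chi}{\sin^2q},\qquad \sigma=\frac{2V_1V_2}{N},\qquad
\alpha=\frac{\cos q+\cos\chi}{\sin q},\qquad \beta=\frac{\cos q-\cos\chi}{\sin q}.
\]
The parameters $(\sigma,\alpha,\beta)$ determine the RE and the mass ratio, up to scaling and exchange of the bodies.

We rescale time so that $N=1$, and introduce the constants
\begin{gather*}
u=\tfrac12(\alpha+\beta),\qquad J=\tfrac12(\alpha-\beta),\qquad r=1+u^2,\\
\lambda_1=1+\sigma,\qquad\lambda_2=1-\sigma,\qquad a=V_1+V_2,\qquad b=V_1-V_2 .
\end{gather*}
Thus $u=\cot q$ at the RE. The condition $N=1$ and the equilibrium conditions become
\begin{equation}\label{ab}
ra^2=\lambda_1+\sigma u\beta,\quad rb^2=\lambda_2-\sigma u\alpha,\quad
2rk_1=V_1(\alpha a+\beta b),\quad 2rk_2=V_2(\alpha a-\beta b).
\end{equation}
Since $k_j>0$, we have $\alpha>0$. The sign of $\beta$ is that of $\chi-q$. If $\beta\geq0$ then $u>0$, and the second identity gives $\sigma<1$.

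The planar RE are those with $\chi=0$, or equivalently $\alpha\beta=-1$. Let $\theta_j$ be the angle between $\mu_j$ and the axis of rotation, as in \cite{BGMM}. Then
\[
q=\theta_1+\theta_2,\qquad \sigma=2\sin\theta_1\sin\theta_2,\qquad \alpha=\cot(q/2),\qquad \mu_1\sin2\theta_1=\mu_2\sin2\theta_2 .
\]
So the planar RE of all mass ratios are parametrised by $(\theta_1,\theta_2)\in(0,\pi/2)^2$. For a given $\sigma<1$, the number $y=\alpha^2$ ranges over
\begin{equation}\label{range}
\frac{2-\sigma}{2+\sigma}<y\leq\frac{2-\sigma}{\sigma}.
\end{equation}

\subsection{Stability of the relative equilibria}

We will see that the reduced frequencies are $\omega_j=\sqrt{\lambda_j}$, so we call a RE \emph{elliptic} if $\sigma<1$. The resonances $1{:}2$, $1{:}3$ and $1{:}4$ occur at $\sigma=3/5$, $4/5$ and $15/17$.

Let $*$ denote the substitution $(\sigma,\alpha,\beta)\mapsto(-\sigma,\beta,\alpha)$. Define
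\begin{equation}\label{F}
\begin{split}
F={}&G-G^*,\\
G={}&8\lambda_1^2\lambda_2\,\alpha-\lambda_1^2(1+5\sigma)\,\alpha^3-\lambda_1\frac{3+29\sigma+101\sigma^2+59\sigma^3}{3+5\sigma}\,\alpha^2\beta\\
&+\frac{\sigma u\alpha\beta}{2}\left[\frac{\lambda_1(3+5\sigma+119\sigma^2+113\sigma^3)}{\lambda_2(3+5\sigma)}\,\alpha^2+(1+5\sigma^2)\,\alpha\beta\right],
\end{split}
\end{equation}
and
\[
P=\tfrac{864}{125}\,|\alpha\beta|^{3/2}\sqrt{(\lambda_1+\sigma u\beta)(\lambda_2-\sigma u\alpha)} .
\]

\begin{theorem}\label{main}
Consider a RE of the gravitational 2-body problem on $S^n$, $n\geq2$.
\begin{enumerate}
\item[(i)] If $\chi\geq q$, it is stable.
\item[(ii)] If $\sigma>1$, it is unstable. If $\sigma=1$, it is stable if and only if $V_1=V_2$, in which case $\mu_1=\mu_2$ and $q=\pi/2$.
\end{enumerate}
In the remaining cases $\chi<q$ and $\sigma<1$, and the following hold.
\begin{enumerate}
\item[(iii)] If $\sigma=3/5$, the RE is unstable.
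\item[(iv)] If $\sigma=4/5$, it is stable when $|F|>P$ and unstable when $|F|<P$.
\item[(v)] If $\sigma\neq3/5,\,4/5$ and $F\neq0$, it is stable.
\item[(vi)] The RE not covered above are all stable, except possibly for those in a semialgebraic set $\mathcal X$ of parameters. This set has dimension at most one and contains only finitely many planar RE.
\end{enumerate}
\end{theorem}

For planar RE we can be more explicit. Let
\begin{equation}\label{f}
f(y)=344277y^3-487278y^2+23401y+1736 .
\end{equation}

\begin{theorem}\label{planar}
The equation $|f(y)|=9072\,y\sqrt{(7y+2)(3-2y)}$ has exactly two solutions in $(3/7,3/2]$, namely $y_-\approx1.321$ and $y_+\approx1.394$.
\begin{enumerate}
\item[(i)] With finitely many exceptions $(\theta_1,\theta_2)$, an elliptic planar RE is unstable if and only if
\[
\sigma=\tfrac35,\qquad\text{or}\qquad \sigma=\tfrac45\ \text{ and }\ y_-<\cot^2(q/2)<y_+ .
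\]
\item[(ii)] For every mass ratio, all but finitely many elliptic planar RE are stable.
\item[(iii)] Exceptions to (i) exist: there is an unstable acute RE with $\sigma=15/17$.
\end{enumerate}
\end{theorem}

The rest of the paper proves these two theorems.

\subsection{Equations near a relative equilibrium}

Fix a RE with energy $H_0$. From now on $q,s,c$ vary, while the constants of Section 2.1 keep their values at the RE. Define variables $x_j,z_j,\Gamma$ by
\begin{align*}
v_1&=V_1(x_1+x_2),& v_1^2+A_1&=V_1^2-2rk_1V_1(z_1+z_2),& \Gamma&=-\frac{rsB}{V_1V_2},\\
v_2&=V_2(x_1-x_2),& v_2^2+A_2&=V_2^2-2rk_2V_2(z_1-z_2).
\end{align*}
Introduce a new time by $dt=\rho\,d\tau$, where $\rho=rs^2$, and write $'=d/d\tau$. Then $z_j'=x_j$. By \eqref{ab} we have $A_1=V_1^2(E-D)$ and $A_2=V_2^2(E+D)$, where
\[
E=1-\alpha az_1-\beta bz_2-x_1^2-x_2^2,\qquad D=\beta bz_1+\alpha az_2+2x_1x_2 .
\]
On the level $H=H_0$,
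\[
\cot q=u-rS,\qquad \rho=(1-2uS+rS^2)^{-1},\qquad\text{where } S=az_1+bz_2 ,
\]
and the equations for $v_j$ in \eqref{red} become
\begin{equation}\label{second}
\begin{aligned}
2z_1''&=\rho(u-rS)(aE-bD)+a(\Gamma-\alpha),\\
2z_2''&=\rho(u-rS)(bE-aD)-b(\Gamma+\beta).
\end{aligned}
\end{equation}
On this level, the deviations of $C_1$ and $C_2$ from their values at the RE are nonzero constant multiples of
\begin{align*}
K_1&=(u-rS)\Gamma-uJ+r(\alpha az_1-\beta bz_2+x_1^2-x_2^2),\\
K_2&=\Gamma^2-J^2-r\big(\rho(E^2-D^2)-1\big).
\end{align*}
Let $\Z=\{H=H_0,\ K_1=K_2=0\}$ be the common level set of the three integrals through the RE.

We also need the derivative of \eqref{second}. From \eqref{red},
\[
\tfrac{d}{dt}(s^2\dot v_1)=-(A_1+A_2-2cB)v_1-2s^2A_1v_2,
\]
and likewise with the indices exchanged. Put
\[
W=\rho^2(A_1+A_2-2cB)/s^2=\rho\,[\,r(A_1+A_2)+\sigma(u-rS)\Gamma\,].
\]
Eliminating $\Gamma$ by means of $K_1=0$, we obtain the following exact equations on $\Z$:
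\begin{equation}\label{third}
\begin{aligned}
x_1''&=-(W+\sigma\rho^2E)x_1-\sigma\rho^2Dx_2,\\
x_2''&=-(W-\sigma\rho^2E)x_2+\sigma\rho^2Dx_1,
\end{aligned}
\qquad W=\rho\big(1-2(u+\sigma J)S-rS'^2\big).
\end{equation}
Extend $*$ so that it also exchanges $a\leftrightarrow b$ and $(z_1,x_1)\leftrightarrow(z_2,x_2)$, and changes the sign of $\Gamma$. It then exchanges the two equations in \eqref{second}, and the two in \eqref{third}.

\subsection{Linear analysis}

Put
\[
\E_j=x_j^2+\lambda_jz_j^2,\qquad \Gamma=J-r(az_1-bz_2)-r\sigma(\beta z_1^2+\alpha z_2^2)+r\gamma .
\]
Expanding with the help of \eqref{ab}, and counting $\gamma$ as a term of degree two, gives
\[
K_1/r=u\gamma+\E_1-\E_2+O_3,\qquad K_2/(2r)=J\gamma+\E_1+\E_2+O_3 .
\]
Since $u+J=\alpha>0$, the equation $K_1+K_2/2=0$ can be solved for $\gamma$. The solution is $\gamma=-2\varepsilon+O_3$, where $\varepsilon=\E_1/\alpha$. It defines an invariant 4-manifold $\mathcal N\subset\{H=H_0\}$ with coordinates $(z,x)$. On $\mathcal N$ the function $Q=-\alpha K_1/r$ is a first integral, and
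\begin{equation}\label{Q}
\Z=\{Q=0\},\qquad Q=\beta\E_1+\alpha\E_2+O_3 .
\end{equation}
On $\Z$ we have $\E_2=-\beta\varepsilon+O_3$, and the first equation of \eqref{second} expands as
\begin{equation}\label{quad}
z_1''+\lambda_1z_1=-\frac{\sigma a}{2}(3\beta z_1^2+\alpha z_2^2)-b\big((u\lambda_1+\sigma\beta)z_1z_2+ux_1x_2\big)-a(1+u\alpha)\varepsilon+O_3 .
\end{equation}
The equation for $z_2$ follows by applying $*$, with $\varepsilon^*=-\varepsilon$.

\begin{lemma}\label{leaf}
If $\beta\ne0$, then $(z,x)$ are local coordinates on the symplectic leaf through the RE. On this leaf $H-H_0$ equals $Q$ times a nonvanishing analytic function. The equations above hold on the leaf up to multiples of $H-H_0$.
\end{lemma}

\begin{proof}
Since $\chi\neq q$, we have $C_->0$, so the leaf has dimension 4. The functions $z,x,\gamma$ and $h=H-H_0$ are local coordinates for \eqref{red}. Dropping the assumption $h=0$ changes all our formulae by multiples of $h$. On the leaf, therefore, $\gamma=-2\varepsilon+O_3+O(h)$, and $Q(z,x)$ is $h$ times an analytic function.

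At the RE, $dh$ vanishes on the tangent space to the leaf, and hence so does $d\gamma$. Thus $(z,x)$ are coordinates. The analytic factor is nonzero at the RE because $Q$ has a nonzero quadratic part.
\end{proof}

In particular the linearisation on the leaf is $z_j''=-\lambda_jz_j$, and the RE is unstable if $\sigma>1$. This recovers the linear results of \cite{BGMM,Ar1}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
It suffices to show that the RE is an isolated point of $\Z$. The sum of the squares of the deviations of $H,C_1,C_2$ is then a Lyapunov function.

If $\beta>0$, then $\lambda_2>0$, and the claim follows from \eqref{Q}.

If $\beta=0$, then $\chi=q$ at the RE, and \eqref{ab} gives $\mu_1V_1=\mu_2V_2$. So $C_-=0$ on $\Z$. By \eqref{Cpm}, on the set $C_-=0$ we have
\[
\mu_1v_1=\mu_2v_2,\qquad \chi=q,\qquad \mu_1^2A_1=\mu_2^2A_2=C_1/(2s^2).
\]
With $m=\mu_1\mu_2/(\mu_1+\mu_2)$, it follows that
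\[
H=\tfrac12m\dot q^2+\frac{C_1}{4m}(1+\cot^2q)-k\cot q .
\]
For fixed $C_1$ this is a strictly convex function of $(\dot q,\cot q)$, and its critical point is the RE.
\end{proof}

\begin{remark}
RE with $\chi>q$ exist for all masses: take $q<\pi/2=\chi$ and $\mu_1V_1^2=\mu_2V_2^2$. By Lemma \ref{leaf} the Hessian is definite at these RE. Theorem 3.3 of the arXiv version of \cite{Ar1} lists the signature $(++--)$ for all acute RE, on the basis of a continuity argument. Our formula agrees with this for $\chi<q$. The argument cannot be continued across $\chi=q$, where the leaf drops to dimension 2.
\end{remark}

\section{Nonlinear stability in the indefinite case}

From now on $\beta<0$.

\subsection{Stability criteria}

We use two classical results on analytic Hamiltonians with two degrees of freedom.

\medskip\noindent
\textbf{Criterion A} (Arnold, Moser, Markeev \cite{Mar}; in this form Cabral and Meyer \cite{CM}). {\it Let $H=\omega_1I_1-\omega_2I_2+\cdots$, with $\omega_1>\omega_2>0$, be in Birkhoff normal form up to degree $d$, resonant terms being retained. Suppose that the terms of degree less than $d$ depend only on the actions and vanish on the ray $\omega_1I_1=\omega_2I_2$. Write the term of degree $d$ on this ray as $I_1^{d/2}\Psi(\psi)$, where $\psi$ is the resonant angle; $\Psi$ is constant if there is no resonance of order at most $d$. The origin is stable if $\Psi$ has no zeros, and unstable if $\Psi$ has a simple zero.}

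\medskip\noindent
\textbf{Criterion B} (Sokol'skii \cite{Sok}). {\it Suppose that the linearisation has eigenvalues $\pm i\omega\ne0$ and a nilpotent Jordan block of size two. Up to sign, the normal form is then $\pm\omega I+\frac12Y^2+\sum a_{jl}Z^jI^l$, with $(Z,Y)$ canonical. Let $M\geq3$ be the least index with $a_{M0}\neq0$. The origin is unstable if $M$ is odd, and stable if $M$ is even and $a_{M0}>0$.}

\medskip
These criteria concern a single leaf. Near the RE the Poisson quotient is an analytic family of leaves, so the next lemma gives stability in our sense.

\begin{lemma}\label{param}
Let $H_\kappa$ be an analytic family of Hamiltonians. Suppose that $H_{\kappa=0}$ has an indefinite quadratic part and satisfies the stable alternative of Criterion A or B. Then $(0,0)$ is stable for the system extended by $\dot\kappa=0$.
\end{lemma}

\begin{proof}
We follow the usual proof of the criteria. For $\kappa=0$, on the zero energy level, solve for the action of an oscillator with nonzero frequency and use its angle as time. The result is a periodic Hamiltonian with one degree of freedom. Up to a uniform rotation, its principal part is a nonzero multiple of $I^{d/2}\Psi(\psi)$ or of $\frac12Y^2+a_{M0}Z^M$. In terms of its own action $L$, this principal part is a multiple of $L^e$ with $e>1$.

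Rescale the annulus $L_0\leq L\leq2L_0$ to unit size. The period map is then an integrable map with twist of order $L_0^{e-1}$, plus an error which is $o(L_0^{e-1})$ in every $C^j$ norm. Fix $L_0$ so small that the hypotheses of Moser's small twist theorem \cite{Mos} hold with strict inequalities.

The return map on the level $H_\kappa=h$ is exact symplectic and depends smoothly on $(\kappa,h)$. It therefore has an invariant curve in the annulus for all small $(\kappa,h)$. The corresponding torus separates the energy level, and its inner side lies in a neighbourhood of the origin that shrinks with $L_0$. Every solution starting close enough to $(0,0)$ lies on the inner side of such a torus.
\end{proof}

We next explain how to find $\Psi$ without canonical coordinates. Suppose $\sigma<1$. Let $\zeta_j=\sqrt{\nu_j}\,e^{i\varphi_j}$ be Poincar\'e--Dulac normalising coordinates on $\mathcal N$, with $z_j=\zeta_j+\bar\zeta_j+O_2$. By \eqref{Q}, on $\Z$ we have, to leading order in a small parameter $\delta>0$,
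\begin{equation}\label{cone}
\nu_1=\alpha\lambda_2\delta,\qquad \nu_2=-\beta\lambda_1\delta,\qquad \varepsilon=4\lambda_1\lambda_2\delta .
\end{equation}
Put $\vartheta=\varphi_1/\omega_1-\varphi_2/\omega_2$.

\begin{lemma}\label{detune}
In the setting of Criterion A, on $\Z$ we have $\vartheta'=C\delta^{d/2-1}\Psi(\psi+\psi_0)+O(\delta^{(d-1)/2})$, with constants $C\ne0$ and $\psi_0$.
\end{lemma}

\begin{proof}
In Birkhoff coordinates on the leaf, $\dot\vartheta=\omega_1^{-1}\partial_{I_1}H+\omega_2^{-1}\partial_{I_2}H$. This is a derivative in the direction of the ray, so the formula holds in these coordinates. In them we also have $\dot\delta/\delta=O(\delta^{d/2-1})$.

Passing to the $\zeta_j$ rescales $\delta$ and shifts the angles by constants, to leading order. It changes $\vartheta$ by a series $\sum_{j\geq1}\delta^{j/2}f_j(\varphi_1,\varphi_2)$. The change of time multiplies derivatives by $1+O(\delta^{1/2})$.

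In both coordinate systems the coefficients of the derivative of $\vartheta$ are invariant under the linear flow. A derivative along the linear flow which is also invariant under it must vanish. By induction on $j$, the $f_j$ with $j\leq d-2$ are therefore invariant under the linear flow. They then contribute only $O(\delta^{(d-1)/2})$ to $\vartheta'$.
\end{proof}

\subsection{The relative equilibria with $\sigma=1$}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
It remains to treat $\sigma=1$, where Criterion B applies. On the formal invariant surface $I=0$ we have $\ddot Z=-Ma_{M0}Z^{M-1}+\cdots$. Give $Z$ weight 1 and $Y$ weight $M/2$. On this surface $z_2$ is a nonzero multiple of $Z$ to leading order, $z_1$ and $x_1$ have weight at least 2, and $H-H_0$ has weight $M$. By Lemma \ref{leaf}, we may therefore read off $M$ and the sign of $a_{M0}$ from our equations on $\Z$.

If $b\neq0$, the image of \eqref{quad} under $*$ gives $z_2''=\frac32\alpha bz_2^2+\cdots$. So $M=3$ and the RE is unstable.

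If $b=0$, then $M\geq4$, and \eqref{ab} gives $u=0$, $a^2=2$ and $k_1=k_2$. From \eqref{quad}, $z_1=-\frac14\alpha az_2^2+\cdots$. The second equation of \eqref{second} becomes
\[
z_2''=\rho z_1D=-\tfrac12\alpha^2z_2^3+\cdots .
\]
So $M=4$ and $a_{40}>0$, and the RE is stable by Lemma \ref{param}.
\end{proof}

\subsection{Analysis of the Arnold determinant}

\begin{proposition}\label{twist}
Let $\sigma<1$ and $\sigma\ne3/5$. On $\Z$, the nonresonant part of $\vartheta'$ at order $\delta$ is
\[
\frac{\sigma F}{2r\lambda_1\lambda_2}\,\delta .
\]
\end{proposition}

\begin{proof}
We may compute modulo $Q$, and so use \eqref{quad}, \eqref{third} and \eqref{cone}. To second order,
\[
z_1=p_0+\big(\zeta_1+p_{20}\zeta_1^2+p_{02}\zeta_2^2+p_+\zeta_1\zeta_2+p_-\zeta_1\bar\zeta_2+\text{c.c.}\big).
\]
Substituting in \eqref{quad}, and using $2\sigma=\omega_1^2-\omega_2^2$, we find
\begin{gather*}
p_0=-\frac a{\lambda_1}\big(\sigma(3\beta\nu_1+\alpha\nu_2)+(1+u\alpha)\varepsilon\big),\qquad
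p_{20}=\frac{\sigma\beta a}{2\lambda_1},\qquad p_{02}=-\frac{\sigma\alpha a}{2(\lambda_1-4\lambda_2)},\\
p_\pm=\pm\frac{b(\omega_1\mp\omega_2)}{2\omega_2}\Big(\beta+\frac{\alpha\omega_1}{2\omega_1\pm\omega_2}\Big).
\end{gather*}
The expansion of $z_2$ follows by applying $*$, which exchanges the indices of $\zeta_j,\nu_j,\omega_j$ and changes the signs of $\delta$ and $\varepsilon$.

Since $\rho^2=1+4uS+(10u^2-2)S^2+O_3$, the first equation of \eqref{third} expands as
\begin{equation}\label{cubic}
\begin{split}
x_1''+\lambda_1x_1={}&-\sigma\big[3\beta az_1x_1+\alpha az_2x_2+\beta b(z_1z_2)'+2ubz_2x_1\big]\\
&-\big[\Phi S^2-rS'^2-4\sigma uS(\alpha az_1+\beta bz_2)-\sigma(x_1^2+x_2^2)\big]x_1\\
&-\sigma\big[4uS(\beta bz_1+\alpha az_2)+2x_1x_2\big]x_2+O_4,
\end{split}
\end{equation}
where $\Phi=\sigma(10u^2-2-4uJ)-r$.

Write $(\varphi_j')^2=\lambda_j+\Delta_j+\cdots$, leaving out resonant terms. Comparing the coefficients of $i\omega_1\zeta_1$ in \eqref{cubic} gives
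\begin{align*}
\Delta_1={}&3\sigma\beta a(p_0+p_{20}\nu_1)+\sigma\alpha a\nu_2(p_+^*+p_-^*)\\
&+\sigma b\Big[(\alpha+2\beta)p_0^*-\alpha p_{02}^*\nu_1+\nu_2\sum_\pm p_\pm\Big(\alpha+2\beta\pm\frac{2u\omega_2}{\omega_1}\Big)\Big]\\
&+\nu_1\big[(\Phi-4\sigma u\alpha)a^2-3\lambda_1(ra^2+\sigma)\big]+2\nu_2\big[(\Phi-4\sigma u\beta)b^2-\lambda_2(rb^2-\sigma)\big].
\end{align*}
The first two lines come from the quadratic terms of \eqref{cubic}, and the last line from the cubic terms. The two sums are
\[
p_+^*+p_-^*=a\Big(\frac{3\beta\lambda_2}{\lambda_1-4\lambda_2}-\alpha\Big),\qquad
\sum_\pm p_\pm\Big(\alpha+2\beta\pm\frac{2u\omega_2}{\omega_1}\Big)=-2b\Big(u\beta+\frac{\sigma\alpha^2}{4\lambda_1-\lambda_2}\Big).
\]
Also $\Delta_2=\Delta_1^*$. Inserting \eqref{cone} and collecting the coefficients of $a^2$ and $b^2$, we get
\[
\frac{\lambda_2\Delta_1-\lambda_1\Delta_2}{\sigma\delta}=a^2X-b^2X^*+\lambda_1\lambda_2\big((5\sigma-1)\alpha+(5\sigma+1)\beta\big),
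\]
where
\begin{align*}
X={}&\lambda_2\big((8\sigma-16)\beta-(7+5\sigma)\alpha\big)-\tfrac14\lambda_2(3+\sigma)\alpha^3+\tfrac12(1+2\sigma+5\sigma^2)\alpha^2\beta\\
&+\frac{15-16\sigma+226\sigma^2-472\sigma^3+231\sigma^4}{4\lambda_1(3-5\sigma)}\,\alpha\beta^2 .
\end{align*}
Multiply by $r$ and use \eqref{ab}. The terms of degrees 1, 3 and 5 in $(\alpha,\beta)$ are then those of \eqref{F}, so that $r(\lambda_2\Delta_1-\lambda_1\Delta_2)=\sigma F\delta$. The result follows because $\vartheta'=\frac12(\Delta_1/\lambda_1-\Delta_2/\lambda_2)$ to this order.
\end{proof}

Thus $F$ is the Arnold determinant, up to a nonzero factor. Theorem \ref{main}(v) follows from Criterion A with $d=4$ and Lemmas \ref{param} and \ref{detune}.

\subsection{Resonances}\label{res}

Suppose that $\omega_1=l\omega_2$ with $l\in\{2,3,4\}$. Substitute in \eqref{third} the series
\[
z_1=\xi_2\zeta^2+\xi_3\zeta^3+\cdots,\qquad z_2=\zeta+\eta_2\zeta^2+\eta_3\zeta^3+\cdots,\qquad \zeta'=i\omega_2\zeta .
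\]
These equations can be solved up to order $l-1$. At order $l$, the nonlinear terms of the first one leave a resonant term $i\omega_2\mathcal R_l\zeta^l$.

The lowest resonant terms of the normal form are $i\kappa_1\zeta_2^l$ in $\zeta_1'$ and $i\kappa_2\zeta_1\bar\zeta_2^{\,l-1}$ in $\zeta_2'$. Here $\kappa_1=-\omega_2\mathcal R_l/(2\lambda_1)$. Conservation of $Q$ gives $\beta\lambda_1\kappa_1=\alpha\lambda_2\kappa_2$, which by \eqref{cone} means $\kappa_2\nu_1=-\kappa_1\nu_2$. So these terms shift $\varphi_1'$ and $\varphi_2'$ by opposite amounts, and they contribute
\begin{equation}\label{rterm}
-\frac{(l+1)\mathcal R_l}{2l\lambda_1}\sqrt{\frac{\nu_2^l}{\nu_1}}\,\cos\psi,\qquad \psi=\varphi_1-l\varphi_2,
\end{equation}
to $\vartheta'$.

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
From \eqref{cubic}, $\mathcal R_2=-\sigma\alpha a\neq0$. So at $\sigma=3/5$ Criterion A with $d=3$ gives instability.

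For $l>2$ we have $\xi_2=p_{02}$ and $\eta_2=p_{20}^*=-\sigma\alpha b/(2\lambda_2)$. At $\sigma=4/5$ these equal $-\frac25\alpha a$ and $-2\alpha b$. Hence, by \eqref{cubic},
\begin{equation}\label{R3}
\mathcal R_3=-\sigma\big[(2\alpha+5\beta)b\xi_2+3\alpha a\eta_2+4u\alpha ab\big]=\tfrac{24}5\sigma\alpha^2ab .
\end{equation}
Moreover $\sqrt{\nu_2^3/\nu_1}=\frac{27}5\sqrt{-\beta^3/\alpha}\;\delta$. Adding \eqref{rterm} to the term found in Proposition \ref{twist}, we obtain
\[
\vartheta'=\frac{\sigma\delta}{2r\lambda_1\lambda_2}\Big(F-\tfrac{864}{125}\,rab\,|\alpha\beta|^{3/2}\cos\psi\Big)+O(\delta^{3/2}).
\]
By \eqref{ab} the coefficient of $\cos\psi$ in the bracket is $\pm P$. Criterion A with $d=4$ and Lemma \ref{param} complete the proof.
\end{proof}

\subsection{Vanishing of the Arnold determinant}

\begin{proof}[Proof of Theorem \ref{main}(vi)]
Use the parameters $\sigma$, $\Pi=\alpha\beta<0$ and $y=\alpha^2$. The planar RE are those with $\Pi=-1$. By \eqref{F}, $F_1:=\alpha^3F$ is a cubic polynomial in $y$ with coefficients in $\Q(\sigma)[\Pi]$. Its leading coefficient is
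\[
-\lambda_1^2(1+5\sigma)+\frac{\sigma\Pi\lambda_1(3+5\sigma+119\sigma^2+113\sigma^3)}{4\lambda_2(3+5\sigma)}<0 .
\]
Substitution gives
\begin{equation}\label{spec}
F_1(4/5,-1,y)=-\tfrac2{13125}f(y),
\end{equation}
with $f$ as in \eqref{f}.

\medskip\noindent\emph{Step 1: the next invariant is rational.}
The resonances of order at most six occur at
\[
\sigma\in\Sigma=\{3/5,\ 4/5,\ 5/13,\ 15/17,\ 12/13\}.
\]
For $\sigma\notin\Sigma$, continue the expansion of Proposition \ref{twist} by two orders, for the system on $\mathcal N$. Make it unique by requiring that the harmonic $e^{i\varphi_j}$ of $z_j$ be exactly $\zeta_j$, and that $\nu_1=\alpha\lambda_2\delta$ exactly. Let $T$ be the coefficient of $\delta^2$ in $\vartheta'$ on $\Z$.

The procedure divides only by $\alpha$, $r$, rational numbers and small divisors of order at most six. By reversibility, $T$ is a rational function over $\Q$ of $\omega_1,\omega_2,a,b,\alpha,\beta$. It is unchanged by each of the substitutions
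\[
\omega_j\mapsto-\omega_j,\quad (a,z_1)\mapsto-(a,z_1),\quad (b,z_2)\mapsto-(b,z_2),\quad (\alpha,\beta,z,\Gamma,\delta)\mapsto-(\alpha,\beta,z,\Gamma,\delta).
\]
By \eqref{ab}, $T$ is therefore a polynomial $F_2\in\Q[\sigma,\Pi,y]$ divided by a function that does not vanish for $\sigma\in(0,1)\setminus\Sigma$.

If $\sigma\notin\Sigma$, $F_1=0$ and $F_2\neq0$, then the RE is stable by Criterion A with $d=6$ and Lemmas \ref{param} and \ref{detune}.

\medskip\noindent\emph{Step 2: a pole at the $1{:}3$ resonance.}
Since $f(5/4)<0<f(7/5)$, the cubic $f$ has a root $y_0\in(5/4,7/5)$. Modulo 11 we have $f\equiv-y^3+4y+9$, which has no root. So $f$ is irreducible over $\Q$, and $y_0$ is a simple root. By \eqref{range} and \eqref{spec}, there is an analytic arc of planar RE with $F=0$, parametrised by $\sigma$, through the point $(\sigma,y)=(4/5,y_0)$. At that point $b\neq0$, because $y_0<3/2$. Hence $\mathcal R_3\neq0$ by \eqref{R3}.

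Along this arc, normalise the Hamiltonian on the leaf up to degree six, keeping the $1{:}3$ resonant terms. The coefficients are then analytic in $\sigma$ near $4/5$. The quartic resonant term is $\kappa\sqrt{I_1I_2^3}\cos\psi$, and $\kappa\neq0$ by \eqref{rterm} and Lemma \ref{detune}.

For $\sigma\ne4/5$ we can go on to remove the resonant terms. This changes the part of degree six that depends only on the actions by
\[
-\frac{\kappa^2(\partial_{I_1}+3\partial_{I_2})(I_1I_2^3)}{4(\omega_1-3\omega_2)}=-\frac{\kappa^2(I_2^3+9I_1I_2^2)}{4(\omega_1-3\omega_2)} .
\]
All other new terms of degree six have zero average over the angles. On the ray $\omega_1I_1=\omega_2I_2$ the displayed term is unbounded as $\sigma\to4/5$. By Lemma \ref{detune}, $F_2$ is therefore nonzero on the arc for all $\sigma\neq4/5$ close to $4/5$.

\medskip\noindent\emph{Step 3: elimination.}
The cubic $F_1(\sigma,-1,y)$ is irreducible over $\Q(\sigma)$. Indeed, its coefficients are regular at $\sigma=4/5$ and the leading one is nonzero there, so a root in $\Q(\sigma)$ would specialise to a rational root of $f$. By Step 2 this cubic does not divide $F_2(\sigma,-1,y)$. Hence the resultant $\mathrm{Res}(\sigma,\Pi)$ of $F_1$ and $F_2$ with respect to $y$ satisfies $\mathrm{Res}(\sigma,-1)\not\equiv0$.

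Let $\mathcal X$ be the union of the two sets
\[
\big\{\sigma\neq3/5,\ F_1=0,\ \text{and either }\sigma\in\Sigma\text{ or }\mathrm{Res}(\sigma,\Pi)=0\big\},\qquad \big\{\sigma=4/5,\ F^2=P^2\big\}.
\]
By Step 1, $\mathcal X$ contains every RE not yet decided. Its projection to the $(\sigma,\Pi)$-plane lies in an algebraic curve which meets $\Pi=-1$ in a finite set. The fibres of the projection are finite, because $F_1$ and $y^3(F^2-P^2)$ are polynomials in $y$ of exact degrees 3 and 6.
\end{proof}

\subsection{Proof of Theorem \ref{planar}}

(i) For planar RE with $\sigma=4/5$ we have $3/7<y\leq3/2$ and
\[
P=\tfrac{864}{625}\sqrt{(7y+2)(3-2y)/y}\,.
\]
By \eqref{spec}, the inequality $|F|>P$ is equivalent to $|f(y)|/y>g(y)$, where
\[
g(y)=9072\sqrt{(7y+2)(3-2y)}<31000 .
\]
The function $f(y)/y$ is convex, and is less than $-46000$ at $y=3/7$ and at $y=5/4$. So the inequality holds on $[3/7,5/4]$.

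On $[5/4,3/2]$ we have $(f/y)'>3.7\cdot10^5$, and $g$ is decreasing. Hence $f/y-g$ has exactly one zero $y_+$. Moreover $g'>-7\cdot10^4$ on $[5/4,7/5]$ and $f>0$ on $[7/5,3/2]$. Hence $f/y+g$ has exactly one zero $y_-$. Thus $|F|<P$ precisely when $y_-<y<y_+$, and (i) follows from Theorem \ref{main}.

\medskip
(ii) Fix the masses and $\sigma$, and put $Y_j=\sin^2\theta_j$. The equations
\[
4Y_1Y_2=\sigma^2,\qquad \mu_1^2Y_1(1-Y_1)=\mu_2^2Y_2(1-Y_2)
\]
have at most four solutions. So only finitely many RE have $\sigma=3/5$ or $\sigma=4/5$, and (ii) follows from (i).

\medskip
(iii) Let $\sigma=15/17$ and $\alpha\beta=-1$. By \eqref{F}, $F/\alpha$ lies in $(20,21)$ at $y=1$ and in $(-7,-6)$ at $y=19/15$. By \eqref{range} there is therefore an acute RE with $F=0$ and $1<y<19/15$.

Solving \eqref{third} order by order as in Section \ref{res}, with $\lambda_1=16\lambda_2$ and $\sigma=\frac{15}2\lambda_2$, gives
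\begin{gather*}
\xi_2=-\tfrac5{16}\alpha a,\qquad \eta_2=-\tfrac{15}4\alpha b,\qquad \xi_3=\tfrac5{224}\alpha ab(158\alpha-7\beta),\\
\eta_3=\tfrac5{16}\alpha\big[\tfrac{135}4\alpha b^2+\tfrac5{16}(4\alpha+\beta)a^2-u(\sigma+8b^2)\big].
\end{gather*}
At fourth order we then find
\[
-\frac{\mathcal R_4}{\sigma\alpha a}=b^2\Big(\tfrac{5595}{112}\alpha^2-\tfrac{15}{16}\alpha\beta-\tfrac18\Big)+a^2\Big(\tfrac{15}{16}\alpha^2+\tfrac{45}{128}\alpha\beta\Big)+\tfrac58(\lambda_2-2\sigma u\alpha).
\]
At our RE the first term is nonnegative. The second exceeds 1, because $a^2\geq2\sigma$ and $y>1$. The third exceeds $-5/68$, because $2u\alpha=y-1<4/15$. Hence $\mathcal R_4\neq0$.

Since $F=0$, the leading term of $\vartheta'$ is \eqref{rterm}, which has simple zeros. The RE is unstable by Criterion A with $d=5$. \qed

\subsection{Open problems}

\begin{itemize}
\item[--] List the finitely many planar RE in $\mathcal X$ and decide their stability. Apart from the RE of Theorem \ref{planar}(iii), the candidates are the two endpoints $y_\pm$, the other zeros of $F$ at $\sigma=5/13$, $15/17$ and $12/13$, and the common real zeros of $F_1$ and $F_2$. We do not know whether any of the last kind exist.
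\item[--] Decide the stability of the non-planar RE in $\mathcal X$.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{AVS} Andrade J., Vidal C., Sierpe C., Stability of the relative equilibria in the two-body problem on the sphere. Regul. Chaotic Dyn., 2021, vol.26, no.4, pp.402--438.

\bibitem{Ar1} Arathoon P., Singular reduction of the 2-body problem on the 3-sphere and the 4-dimensional spinning top. arXiv:1904.00801, 2019.

\bibitem{Ar2} Arathoon P., Unifying the hyperbolic and spherical 2-body problem with biquaternions. arXiv:2012.12166, 2020.

\bibitem{BGMM} Borisov A.V., Garc\'ia-Naranjo L.C., Mamaev I.S., Montaldi J., Reduction and relative equilibria for the two-body problem on spaces of constant curvature. Celestial Mech. Dynam. Astronom., 2018, vol.130, no.6; arXiv:1708.04610.

\bibitem{CM} Cabral H.E., Meyer K.R., Stability of equilibria and fixed points of conservative systems. Nonlinearity, 1999, vol.12, pp.1351--1362.

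\bibitem{Mar} Markeev A.P., Libration points in celestial mechanics and cosmodynamics. Moscow: Nauka, 1978 (in Russian).

\bibitem{Mos} Moser J., On invariant curves of area-preserving mappings of an annulus. Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II, 1962, pp.1--20.

\bibitem{Sok} Sokol'skii A.G., On stability of an autonomous Hamiltonian system with two degrees of freedom under first-order resonance. J. Appl. Math. Mech., 1977, vol.41, pp.20--28.

\end{thebibliography}
\end{document}
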